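\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ho}{\mathcal{H}^{\circ}}
\newcommand{\Hn}{\widetilde{\mathcal{H}}}
\newcommand{\Mg}{\mathcal{M}_g}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\ev}{ev}

\title{The Picard group of the Hilbert scheme of curves for $d>g+r-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

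\begin{document}

\begin{abstract}
We show the normalised principal component of the Hilbert scheme of smooth curves of degree $d$ and genus $g$ in $\PP^r$ has tautological rational Picard group for $d>g+r-2$. We also show the corresponding statement is false for the divisor class group and for the Picard group of the smooth locus.
\end{abstract}

\maketitle

\section{Introduction}

The classification of curves in projective space goes back to Halphen and Noether. In modern terms it is the study of the Hilbert scheme $\II=\II_{d,g,r}$ of smooth irreducible non-degenerate curves of degree $d$ and genus $g$ in $\PP^r$. This scheme can have many components, even in the range $d\geq g+r$ where Severi asserted it to be irreducible~\cite{Ein},\cite{Keem}. When $\rho=g-(r+1)(g-d+r)$ is non-negative, exactly one component dominates the moduli space of curves $\Mg$. This is the \emph{principal component} $\HH=\HH_{d,g,r}$, which we give its reduced structure. Brill--Noether theory describes its general point, but its global geometry depends on the special curves it contains and is much less understood. This paper concerns the line bundles and divisor classes on $\HH$. We work over $\CC$ and assume throughout that $g\geq3$, $r\geq 3$ and $\rho\geq0$.

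On the universal curve $\pi:\mathcal{X}\longrightarrow\HH$, let $\xi$ be the hyperplane class and $\omega$ the relative canonical class. The Deligne pairing gives three line bundles on $\HH$, with classes
$$A=\pi_*(\xi^2),\qquad B=\pi_*(\xi\cdot\omega),\qquad C=\pi_*(\omega^2).$$
We call their rational linear combinations \emph{tautological}. By analogy with Harer's theorem~\cite{Harer} for $\Mg$, one expects every divisor class on $\HH$ to be tautological; see the discussion of the standard conjectures for Hilbert schemes by Harris and Morrison~\cite[\S2.D]{HM}. The analogue for $r=2$ is a conjecture of Diaz and Harris on Severi varieties~\cite{DH}. The analogue for $r=1$ is the Picard rank conjecture for Hurwitz spaces, proven for $d\leq5$ by Deopurkar and Patel~\cite{DP}, for $d\geq g$ by Mullane~\cite{Mullane}, in large genus by Landesman and Levy~\cite{LL}, and in general in a recent preprint of Wen~\cite{Wen}. For $r\geq3$, Kouvidakis~\cite{Kouv2} computed the integral Picard group when $g\geq4$ and $d\geq\max(2g+1,g+r)$, and expressed its generators in terms of $A$, $B$ and $C$. In that range every curve is non-special and $\II$ is smooth and irreducible. We know of no result in a range where $\HH$ is singular.

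Once $\HH$ is singular, line bundles and Weil divisors pose different questions, and we show that the answers differ. Let $\Hn$ be the normalisation of $\HH$. Our main result confirms the expectation for line bundles.

\begin{thm}\label{thm:Pic}
For $d>g+r-2$, the rational Picard group $\Pic_\QQ(\Hn_{d,g,r})$ is spanned by $A$, $B$ and $C$.
\end{thm}

In particular, every line bundle on $\HH$ has tautological class in the rational Chow group of Weil divisors $A^1_\QQ(\HH)$. The theorem covers all of Severi's range, and covers every case with $\rho\geq0$ when $g\leq 2r+1$. For Weil divisors the expectation is false, and no bounded number of classes suffices.

\begin{thm}\label{thm:Weil}
Let $r\geq10$ and $(d,g)=(3r,2r)$. The tautological classes have codimension at least $\lfloor r/2\rfloor-4$ in $A^1_\QQ(\HH_{d,g,r})$, and they do not span the rational Picard group of the smooth locus of $\HH_{d,g,r}$. For $r\geq12$ the variety $\HH_{d,g,r}$ is not normal.
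\end{thm}

We do not treat the range $d\leq g+r-2$, and when $\HH$ is not normal we do not determine the kernel of $\Pic(\HH)\longrightarrow\Pic(\Hn)$.

To prove Theorem~\ref{thm:Pic} we compare $\Hn$ with the open subset $\Ho$ of curves $X$ whose speciality $h^1(\OO_X(1))$ is at most one. This subset is smooth and is built from vector bundles over the universal Jacobian and the universal symmetric product, so its Picard group is tautological. The difficulty is the complement. It can contain arbitrarily many divisors, and we have no classification of them. We show directly that no non-zero combination of them is Cartier.

Suppose $E$ is such a Cartier divisor and take an arc transverse to it, with parameter $s$. We perturb the underlying family of curves and line bundles by a general term of order $s^b$ and let $n_b$ be the multiplicity of $E$ along the perturbed arc. For large $b$ this is the original multiplicity, while $n_0=0$. To compare $n_b$ with $n_{b+1}$ we use Schiffer variations to construct a pencil of perturbations that all have the same limit in the Hilbert scheme, a smooth curve with a multisecant line. As $E$ is principal near this limit, the pencil forces $n_b=n_{b+1}$.

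It follows that the divisors in $\HH\setminus\Ho$ are linearly independent modulo tautological classes, so for Theorem~\ref{thm:Weil} it is enough to exhibit many of them. We use projections of $n$-gonal curves. Families of this kind were used by Eisenbud and Harris~\cite{EH89} and Keem~\cite{Keem} to produce extra components of $\II$. When $d=3r$ they fall one dimension short of being components, for every $n$ at once.

In \S\ref{sec:open} we compute the Picard group of $\Ho$. In \S\ref{sec:schiffer} we give local equations for the Hilbert scheme and construct the pencils. Theorem~\ref{thm:Pic} is proven in \S\ref{sec:Pic} and Theorem~\ref{thm:Weil} in \S\ref{sec:Weil}.

\section{Curves of speciality at most one}\label{sec:open}

For a point $[X]$ of $\II$ we write
$$L=\OO_X(1),\qquad M=\omega_X\otimes L^{-1},\qquad e=\deg M=2g-2-d,$$
so that the speciality of $X$ is $h^0(M)$. Let $N_X$ be the normal bundle. Near $[X]$ the scheme $\II$ is cut out by $h^1(N_X)$ equations in a smooth space of dimension $h^0(N_X)$, so every component has dimension at least
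$$\chi=\chi(N_X)=4g-4+(r+1)(d-g+1).$$
A point of $\II$ is the same as an isomorphism class of a pair $(X,L)$ together with $r+1$ linearly independent sections of $L$ that embed $X$. Hence an irreducible family of pairs $(X,M)$ with $\delta$ moduli and $h^0(M)=k$ gives a locus in $\II$ of dimension at most
\begin{equation}\label{eq:dim}
\delta-1+(r+1)(d-g+1+k)=\chi+\delta-(4g-3)+k(r+1).
\end{equation}
Equality holds if the general $L$ is very ample with $h^0(L)\geq r+1$.

Let $\Ho\subset\II$ be the open subset where $h^0(M)\leq1$ and let $\Theta\subset\Ho$ be the locus where $h^0(M)=1$.

\begin{prop}\label{prop:open}
For $d>g+r-2$, the scheme $\Ho$ is a smooth dense open subset of $\HH$, of dimension $\chi$. The locus $\Theta$ is either empty or irreducible of codimension $d-g-r+1$.
\end{prop}

\begin{proof}
By the Euler sequence, $H^1(T_{\PP^r}|_X)$ is dual to the kernel of the multiplication map $H^0(\OO_{\PP^r}(1))\otimes H^0(M)\longrightarrow H^0(\omega_X)$. This kernel is zero when $h^0(M)\leq1$. Hence $\Ho$ is smooth of pure dimension $\chi$ and is smooth over $\Mg$. It is non-empty, because a general $g^r_d$ on a general curve is very ample~\cite{EH83} and has speciality $\max(0,g-d+r)$.

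Let $\mathcal{J}$ be the smooth irreducible stack of pairs $(X,L)$ with $\deg L=d$, and let $\LL$ be the universal line bundle. Then $\Ho\setminus\Theta$ is open in the vector bundle $(\pi_*\LL)^{\oplus(r+1)}$ over the non-special locus of $\mathcal{J}$. It is empty when $d=g+r-1$.

On $\Theta$, with its reduced structure, $\NN=\pi_*(\omega\otimes\LL^{-1})$ is a line bundle and
\begin{equation}\label{eq:residual}
\omega\otimes\LL^{-1}\cong\OO(\DD)\otimes\pi^*\NN
\end{equation}
for a relative effective divisor $\DD$ of degree $e$. Let $\mathcal{C}_{g,e}$ be the universal symmetric product over the stack $\Mg$. The pair $(\DD,\NN)$ identifies $\Theta$ with an open subset of the vector bundle $(\pi_*\LL)^{\oplus(r+1)}$ over the open substack of $\mathcal{C}_{g,e}\times B\mathbb{G}_m$ where the divisor does not move. So $\Theta$ is empty or irreducible, and \eqref{eq:dim} with $\delta=3g-3+e$ and $k=1$ gives its codimension. It follows that $\Ho$ is irreducible. As it dominates $\Mg$, its closure is $\HH$.
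\end{proof}

The next proof follows Kouvidakis~\cite{Kouv2} on the non-special locus. For $d=g+r-1$ we pass to the residual divisor, as Mullane~\cite{Mullane} does for covers of $\PP^1$ of degree $g$.

\begin{prop}\label{prop:PicOpen}
For $d>g+r-2$, the group $\Pic_\QQ(\Ho)$ is spanned by $A$, $B$ and $C$.
\end{prop}

\begin{proof}
The Picard group of a smooth stack surjects onto that of any open subset of a vector bundle over it. We also use that, by Grothendieck--Riemann--Roch,
$$c_1(R\pi_*\LL)=\tfrac12(A-B)+\tfrac1{12}C$$
is tautological.

Suppose $d\geq g+r$. For $g\geq3$ the group $\Pic_\QQ(\mathcal{J})$ is spanned by $A$, $B$ and $C$, by Melo and Viviani~\cite[Theorem A]{MV}, building on~\cite{Kouv1}. The same therefore holds for $\Ho\setminus\Theta$. If $d>g+r$ then $\Theta$ has codimension at least two and we are done. If $d=g+r$, the cone of $\OO^{\oplus(r+1)}\longrightarrow R\pi_*\LL$ is locally a map between vector bundles of equal rank, and its determinant vanishes exactly on $\Theta$. As $\Theta$ is empty or irreducible, its class is a multiple of $c_1(R\pi_*\LL)$, and excision gives the result.

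Suppose $d=g+r-1$, so that $\Ho=\Theta$. The rational Picard group of the $e$-fold fibre product of the universal curve over $\Mg$ is spanned by $C$, the cotangent classes and the diagonals~\cite{Harer},\cite{AC}. Taking invariants under the symmetric group shows that $\Pic_\QQ(\mathcal{C}_{g,e})$ is spanned by $C$, $\pi_*(\omega\cdot\DD)$ and $\pi_*(\DD^2)$. These classes and $c_1(\NN)$ therefore span $\Pic_\QQ(\Ho)$. On $\Ho$ the bundle $\pi_*\LL$ is trivial and $R^1\pi_*\LL\cong\NN^{-1}$, so $c_1(\NN)=c_1(R\pi_*\LL)$ is tautological. By \eqref{eq:residual} we have $\DD=\omega-\xi-\pi^*c_1(\NN)$, so the other classes are tautological as well.
\end{proof}

\section{Schiffer variations and multisecant lines}\label{sec:schiffer}

\subsection{Local equations for the Hilbert scheme}\label{sec:local}
Fix a point $[X]$ of $\II$. Let $\Sigma_M$ be the sheaf of differential operators on $M$ of order at most one, and set
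$$U=H^0(M),\qquad Y=H^1(M)=H^0(L)^\vee,\qquad T=H^1(\Sigma_M).$$
If $k=\dim U$ then $\dim Y=k+d-g+1$. We recall some standard deformation theory (see~\cite[\S3.3]{Sernesi} and~\cite[Chapter XXI]{ACG}), working in the analytic category.

The pair $(X,M)$ has a versal deformation $(X_t,M_t)$ over a ball $\Omega$ about the origin of $T$, and $\dim T=4g-3$. After shrinking $\Omega$, the cohomology of $M_t$ is computed, compatibly with base change, by a holomorphic family of linear maps
$$\Phi(t):U\longrightarrow Y,\qquad \Phi(0)=0.$$
Its derivative at the origin $\varphi:T\longrightarrow\Hom(U,Y)$ is the cup product. By duality the transpose of $\Phi(t)$ computes the cohomology of $L_t=\omega_{X_t}\otimes M_t^{-1}$. Hence $h^1(L_t)=\dim\ker\Phi(t)$, and an $(r+1)$-tuple of sections of $L_t$ is a linear map $\sigma:Y\longrightarrow\CC^{r+1}$ with $\sigma\Phi(t)=0$.

Let $Z$ be the open subset of
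$$\{(t,\sigma)\in\Omega\times\Hom(Y,\CC^{r+1})\;:\;\sigma\Phi(t)=0\}$$
where $\sigma$ is surjective and the sections embed $X_t$. There is a natural holomorphic map $Z\longrightarrow\II$. By versality, every germ of an arc in $\II$ centred at $[X]$ lifts to an arc in $Z$ centred over $t=0$. We call $\sigma$ \emph{very ample} if $(0,\sigma)\in Z$.

We need two properties of $\varphi$. First, multiplication by a non-zero section of $M$ maps $H^1(\OO_X)$ onto $H^1(M)$. Hence $\varphi$ is $1$-generic in the sense of Eisenbud~\cite{Eisenbud}, that is,
\begin{equation}\label{eq:generic}
\{\varphi(x)m\;:\;x\in T\}=Y\qquad\text{for every non-zero }m\in U.
\end{equation}
Second, let $p\in X$, and choose a coordinate $z$ centred at $p$ and a local trivialisation of $M$. A \emph{first-order functional} at $p$ is an expression $\ell(m)=\alpha m(p)+\beta m'(p)$, which we identify with the pair $(\alpha,\beta)\in\CC^2$. The operator $z^{-1}(\alpha+\beta\partial_z)$ on a punctured disc about $p$ defines a \v{C}ech class $x\in T$, a Schiffer variation of the pair $(X,M)$. Taking the residue at $p$ gives
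\begin{equation}\label{eq:schiffer}
\varphi(x)m=\ell(m)\ev_p,
\end{equation}
where $\ev_p\in H^0(L)^\vee$ is evaluation at $p$ in the induced trivialisation.

\subsection{Pencils of Schiffer variations}
We first find pencils of first-order functionals satisfying two linear relations.

\begin{lem}\label{lem:points}
Let $U'\subset U$ have dimension $\mu\geq2$ and fix distinct numbers $\tau_0,\dots,\tau_\mu\in\CC$. For all $(p_0,\dots,p_\mu)$ in a non-empty analytic open subset of $X^{\mu+1}$ the following holds. The tuples $(\ell_0,\dots,\ell_\mu)$, where $\ell_i$ is a first-order functional at $p_i$ and
\begin{equation}\label{eq:relations}
\sum_i\ell_i|_{U'}=\sum_i\tau_i\ell_i|_{U'}=0,
\end{equation}
form a vector space of dimension two. For each non-zero such tuple, the $\ell_i|_{U'}$ span a space of dimension $\mu-1$.
\end{lem}

\begin{proof}
Consider first the model in which $U'$ is the space of polynomials in $z$ of degree at most $\mu-1$ and $p_i=\tau_i$. Then \eqref{eq:relations} is a system of $2\mu$ linear equations in $2\mu+2$ unknowns. A dependence between the equations is a pair $q_1,q_2\in U'$ such that $q_1+zq_2$ and $q_1'+zq_2'$ vanish at every $\tau_i$. The first of these has degree at most $\mu$, so it is zero. The second then equals $-q_2$, so $q_1=q_2=0$. Hence the equations are independent and the solutions form a space of dimension two.

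We can write the solutions down. For $(\alpha,\beta)\neq0$ the operator
$$\nabla q=(\alpha+\beta z)q'-(\mu-1)\beta q$$
maps $U'$ to the polynomials of degree at most $\mu-2$, with kernel spanned by $(\alpha+\beta z)^{\mu-1}$. Set
$$\ell_i(q)=\frac{(\nabla q)(\tau_i)}{\prod_{j\neq i}(\tau_i-\tau_j)}.$$
By Lagrange interpolation, $\sum_i f(\tau_i)/\prod_{j\neq i}(\tau_i-\tau_j)=0$ whenever $\deg f\leq\mu-1$. Taking $f=\nabla q$ and $f=z\nabla q$ gives \eqref{eq:relations}. The common kernel of the $\ell_i$ is $\ker\nabla$, so they span a space of dimension $\mu-1$. This proves the statement in the model.

The statement persists under small perturbations of the model. Indeed the equations remain independent, so the space of solutions varies continuously. Its projectivisation is compact, so the dimension of the span remains at least $\mu-1$ for all non-zero solutions. It is at most $\mu-1$ by \eqref{eq:relations}.

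At a general point of $X$, in a local coordinate $z$ and a trivialisation of $M$, the space $U'$ has a basis $m_j=z^j+O(z^{j+1})$ for $0\leq j\leq\mu-1$. As $\varepsilon\to0$, the functions $\varepsilon^{-j}m_j(\varepsilon z)$ converge to $z^j$ uniformly on compact sets. Hence for small $\varepsilon\neq0$ the statement holds for the points $z=\varepsilon\tau_i$ and for all nearby tuples.
\end{proof}

The following proposition is the geometric input to Theorem~\ref{thm:Pic}. For $\mu\geq2$, the series $V$ constructed in the proof embeds $X$ with the points $p_0,\dots,p_\mu$ on a line.

\begin{prop}\label{prop:pencil}
Let $U'\subset U$ have dimension $\mu\geq1$ and let $V'\subset H^0(L)$ be very ample of dimension at least $\mu+r$. Then there are a very ample subspace $V\subset V'$ of dimension $r+1$ and a two-dimensional subspace $\Lambda\subset T$ such that, for every non-zero $y\in\Lambda$, the bilinear form $\varphi(y)$ on $U\times H^0(L)$ vanishes on $U'\times V$ and has rank $\mu-1$ on $U'\times V'$.
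\end{prop}

\begin{proof}
As $r\geq3$, a general $(r+1)$-dimensional subspace of a very ample series is very ample. So it is enough to find $V$ of dimension at least $r+1$.

Suppose $\mu=1$. Then $L$ is special, so $\dim V'\leq g$, and the map $T\longrightarrow(U'\otimes V')^\vee$ has kernel of dimension at least $3g-3$. We take $\Lambda$ in this kernel and $V=V'$.

Suppose $\mu\geq2$, and embed $X$ in the projective space of lines in $V'^\vee$. Choose points $p_i$ as in Lemma~\ref{lem:points} and general enough to be linearly independent. They span a $\mu$-plane $\Pi$ of codimension at least $r-1\geq2$. For $\lambda\in(\CC^*)^{\mu+1}$ define
$$W_\lambda=\Big\{\sum_i\lambda_ic_i\ev_{p_i}\;:\;\sum_ic_i=\sum_i\tau_ic_i=0\Big\}\subset V'^\vee.$$
This space has dimension $\mu-1$. By \eqref{eq:schiffer}, each solution $(\ell_i)$ of \eqref{eq:relations} gives a sum of Schiffer variations $y\in T$, depending linearly on the solution, with
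$$\varphi(y)m=\sum_i\lambda_i\ell_i(m)\ev_{p_i}.$$
For a non-zero solution, the induced map $U'\longrightarrow V'^\vee$ has rank $\mu-1$ and image $W_\lambda$. These $y$ form the space $\Lambda$. We take $V\subset V'$ to be the annihilator of $W_\lambda$, which has dimension at least $r+1$.

It remains to choose $\lambda$ so that $V$ is very ample. This means that $\PP W_\lambda$ misses $\Sec(X)$, the union of the lines spanned by effective divisors of degree two. Projection from $\Pi$ is non-constant on $X$, so the divisors whose line meets $\Pi$ form a family of dimension at most one. Only finitely many of these lines lie in $\Pi$, as $X\cap\Pi$ is finite. Hence
$$\dim(\Sec(X)\cap\Pi)\leq1.$$
The torus $(\CC^*)^{\mu+1}$ acts on $\Pi$ with finitely many orbits, and the spaces $\PP W_\lambda$ are translates of one another. As the $\tau_i$ are distinct, $\PP W_\lambda$ misses the orbits of dimension at most one and meets every other orbit in codimension two. By Kleiman's transversality theorem~\cite{Kleiman}, applied on each orbit, a general translate misses $\Sec(X)$.
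\end{proof}

\section{On the Picard group of the Hilbert scheme}\label{sec:Pic}

Throughout this section $d>g+r-2$. As $\Ho$ is smooth we also regard it as an open subset of $\Hn$. Our goal is the following.

\begin{prop}\label{prop:cartier}
A Cartier divisor $E$ on $\Hn$ whose support is disjoint from $\Ho$ is zero.
\end{prop}

In \S\ref{sec:arc} and \S\ref{sec:step} we assume $E\neq0$ and derive a contradiction.

\subsection{Perturbing an arc}\label{sec:arc}
At a general point of a component of $E$, the variety $\Hn$ is smooth and this component is all of $\Hn\setminus\Ho$. Choose a holomorphic arc with parameter $s$ that meets the component transversally at such a point. Then $E$ has non-zero multiplicity along the arc, and the arc lies in $\Ho$ for $s\neq0$.

Let $X$ be the curve at $s=0$ and use the notation of \S\ref{sec:local}. Here $k\geq2$. Lift the image of the arc in $\II$ to an arc $(\gamma(s),\sigma(s))$ in $Z$ with $\gamma(0)=0$. By the Smith normal form there are a holomorphically varying basis $m_1(s),\dots,m_k(s)$ of $U$ and exponents $1\leq a_i\leq\infty$ such that
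\begin{equation}\label{eq:smith}
\Phi(\gamma(s))m_i(s)=s^{a_i}w_i(s).
\end{equation}
Here $s^\infty=0$, and the vectors $w_i(0)$ with $a_i$ finite are linearly independent. We write $m_i=m_i(0)$ and $w_i=w_i(0)$.

At most one $a_i$ is infinite, since the punctured arc lies in $\Ho$. Let $a\geq1$ be the largest finite exponent. From $\sigma(s)\Phi(\gamma(s))=0$ we obtain
\begin{equation}\label{eq:kill}
\sigma(s)w_i(s)=0\qquad\text{whenever $a_i$ is finite.}
\end{equation}
We will also use the expansion
\begin{equation}\label{eq:taylor}
\Phi(\gamma(s)+\eta)\,m_i(s)=s^{a_i}w_i(s)+R_i(s,\eta)\eta,
\end{equation}
where $R_i$ is holomorphic with values in $\Hom(T,Y)$ and $R_i(0,0)\eta=\varphi(\eta)m_i$.

The limits of perturbed arcs are described by the following lemma.

\begin{lem}\label{lem:fibre}
Let $I$ be a set of indices with $a_i$ finite, and fix $c_i\in Y$ for $i\notin I$. For $x\in T$ let $\Psi(x):\CC^k\longrightarrow Y$ have $i$th column $w_i$ for $i\in I$ and $c_i+\varphi(x)m_i$ for $i\notin I$. Let $F$ be the set of pairs $(x,\sigma)$ such that $\sigma$ is very ample, $\sigma\Psi(x)=0$ and $\dim\ker\Psi(x)\leq1$. Then the map
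$$T\times\Hom(Y,\CC^{r+1})\longrightarrow\Hom(\CC^k,\CC^{r+1}),\qquad(x,\sigma)\mapsto\sigma\Psi(x)$$
is a submersion along $F$, and $F$ is empty or connected.
\end{lem}

\begin{proof}
Varying $\sigma$ produces every linear map that vanishes on $\ker\Psi(x)$. Suppose this kernel is spanned by a non-zero vector $\zeta$. The $w_i$ with $i\in I$ are independent, so $m=\sum_{i\notin I}\zeta_im_i$ is non-zero. Varying $x$ by $x'$ changes the value on $\zeta$ by $\sigma\varphi(x')m$. This is arbitrary, by \eqref{eq:generic} and the surjectivity of $\sigma$. Hence the map is a submersion, and $F$ is smooth of pure dimension $\dim T+(r+1)(d-g+1)$.

The part of $F$ where $\Psi(x)$ is injective is Zariski open in a vector bundle over a Zariski open subset of $T$. It is empty when $d=g+r-1$, because the cokernel of $\Psi(x)$ then has dimension $r$.

By \eqref{eq:generic}, the pairs $([\zeta],x)$ with $\Psi(x)\zeta=0$ form an affine bundle over the open subset of $\PP^{k-1}$ where $\zeta_i\neq0$ for some $i\notin I$. Its total dimension is $\dim T-(d-g+2)$. The part of $F$ where $\Psi(x)$ has a kernel is Zariski open in a vector bundle of rank $(r+1)(d-g+2)$ over an open subset of this space. So it is either empty or irreducible of codimension $d-g-r+1$ in $F$.

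Thus the first part is dense in $F$ if $d\geq g+r$, and the second part is all of $F$ if $d=g+r-1$. In both cases $F$ is empty or irreducible.
\end{proof}

For $1\leq b\leq a$ and $x\in T$, set $t=\gamma(s)+s^bx$ and let $\Psi_b(s,x):\CC^k\longrightarrow Y$ have columns
$$s^{-\min(a_i,b)}\,\Phi(t)m_i(s).$$
By \eqref{eq:taylor} this is holomorphic near $\{0\}\times T$. At $s=0$ the $i$th column is
$$w_i\ \text{ if }a_i<b,\qquad w_i+\varphi(x)m_i\ \text{ if }a_i=b,\qquad \varphi(x)m_i\ \text{ if }a_i>b.$$
Let $G_b$ be the set of triples $(s,x,\sigma)$ with $\sigma\Psi_b(s,x)=0$ that satisfy three open conditions:
\begin{enumerate}
\item[(i)] $(t,\sigma)\in Z$,
\item[(ii)] the kernel of $\Psi_b(s,x)$ has dimension at most one,
\item[(iii)] the function $\sigma\Psi_b(s,x)$ is a submersion in the variables $(x,\sigma)$.
\end{enumerate}
Then $G_b$ is a complex manifold and $s$ is a submersion on it. By Lemma~\ref{lem:fibre}, the smooth divisor $F_b=\{s=0\}$ is empty or connected.

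For $s\neq0$ the maps $\Phi(t)$ and $\Psi_b(s,x)$ have the same rank. Hence the map $G_b\longrightarrow\II$ given by $(t,\sigma)$ sends the dense open set $G_b\setminus F_b$ into $\Ho$. It therefore lifts uniquely to a holomorphic map
$$f_b:G_b\longrightarrow\Hn.$$
The divisor $f_b^*E$ is supported on $F_b$. When $F_b$ is non-empty we define the integer $n_b$ by
$$f_b^*E=n_bF_b.$$
We also set $n_0=0$.

The columns of $\Psi_a(s,0)$ are the $w_i(s)$ with $a_i$ finite and at most one zero column. By \eqref{eq:kill} and Lemma~\ref{lem:fibre}, the arc $s\mapsto(s,0,\sigma(s))$ lies in $G_a$. Its composition with $f_a$ is our original arc, as the two agree for $s\neq0$. Hence
\begin{equation}\label{eq:na}
n_a\neq0.
\end{equation}

\subsection{Comparing consecutive perturbations}\label{sec:step}

\begin{prop}\label{prop:step}
The divisors $F_1,\dots,F_a$ are non-empty, and $n_b=n_{b+1}$ for $0\leq b<a$.
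\end{prop}

\begin{proof}
Fix $0\leq b<a$ and let $I=\{i:a_i\leq b\}$. We construct a manifold on which both multiplicities appear. For $u,v\in\CC$ and $y\in T$ set
$$t=\gamma(uv)+u^{b+1}v^by,$$
on the open set where this is defined and lies in $\Omega$. Let $\Psi(u,v,y):\CC^k\longrightarrow Y$ have columns
$$(uv)^{-a_i}\,\Phi(t)m_i(uv)\ \text{ for }i\in I,\qquad u^{-b-1}v^{-b}\,\Phi(t)m_i(uv)\ \text{ for }i\notin I.$$
By \eqref{eq:taylor} this is holomorphic. At $u=v=0$ the columns are $w_i$ for $i\in I$ and $\varphi(y)m_i$ for $i\notin I$.

Let $G$ be the set of $(u,v,y,\sigma)$ with $\sigma\Psi(u,v,y)=0$ that satisfy (i)--(iii), with $\Psi$ and $y$ in place of $\Psi_b$ and $x$. Then $G$ is a manifold and $(u,v):G\longrightarrow\CC^2$ is a submersion. The locus $uv\neq0$ maps to $\Ho$, so as before $(t,\sigma)$ defines a holomorphic map $f:G\longrightarrow\Hn$. The action of $\CC^*$ given by
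$$\lambda\cdot(u,v,y,\sigma)=(\lambda^{-1}u,\lambda v,\lambda y,\sigma)$$
fixes $t$ and only rescales the columns of $\Psi$. Hence it preserves $G$, and $f$ is invariant.

Next we find a pencil in $G$. Let $U'$ be the span of the $m_i$ with $i\notin I$. Its dimension $\mu$ is positive since $b<a$. Let $V'\subset H^0(L)$ be the annihilator of the $w_i$ with $i\in I$, so that
$$\dim V'=\mu+d-g+1\geq\mu+r.$$
By \eqref{eq:kill} the space $V'$ contains the sections that make up $\sigma(0)$, so it is very ample. Take $V$ and $\Lambda$ from Proposition~\ref{prop:pencil}. A basis of $V$ gives a very ample $\sigma_0:Y\longrightarrow\CC^{r+1}$ with $\sigma_0\Psi(0,0,y)=0$ for all $y\in\Lambda$. The kernel of $\Psi(0,0,y)$ is isomorphic to the kernel of the map $U'\longrightarrow V'^\vee$ induced by $\varphi(y)$, which has dimension one for non-zero $y\in\Lambda$. By Lemma~\ref{lem:fibre}, the manifold $G$ therefore contains
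$$S=\{(0,0,y,\sigma_0)\;:\;y\in\Lambda\setminus\{0\}\}\cong\CC^2\setminus\{0\}.$$
In particular $G$ has points with $u=0$ and $v\neq0$, and points with $v=0$ and $u\neq0$.

We now compute $f^*E$. Where $v\neq0$, put $(s,x)=(uv,y/v)$. Then $t=\gamma(s)+s^{b+1}x$, and the columns of $\Psi$ and $\Psi_{b+1}(s,x)$ differ by powers of $v$. So on this open set $f$ factors through $f_{b+1}$. Hence $F_{b+1}$ is non-empty and $f^*E$ has multiplicity $n_{b+1}$ along $\{u=0\}$.

Where $u\neq0$ and $b\geq1$, put $(s,x)=(uv,uy)$. In the same way $f$ factors through $f_b$, so $F_b$ is non-empty and $f^*E$ has multiplicity $n_b$ along $\{v=0\}$. Where $u\neq0$ and $b=0$, the maps $\Phi(t)$ and $\Psi$ have the same rank, so $f$ takes values in $\Ho$ and the multiplicity is $0=n_0$. In all cases
\begin{equation}\label{eq:pullback}
f^*E=n_{b+1}\{u=0\}+n_b\{v=0\}.
\end{equation}

All of $S$ maps to the point of $\HH$ given by $(0,\sigma_0)$. As $S$ is connected and the normalisation is finite, $f(S)$ is a single point. Since $E$ is Cartier, it is the divisor of a meromorphic function $h$ near this point. By \eqref{eq:pullback}, the function
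$$u^{-n_{b+1}}v^{-n_b}f^*h$$
is holomorphic and nowhere zero on a $\CC^*$-invariant neighbourhood of $S$. Its restriction to $S$ is homogeneous of degree $n_{b+1}-n_b$. By Hartogs' theorem this restriction and its inverse both extend to $\CC^2$, so the degree is zero.
\end{proof}

Proposition~\ref{prop:step} gives $n_a=n_0=0$, which contradicts \eqref{eq:na}. This proves Proposition~\ref{prop:cartier}.

\subsection{Line bundles and Weil divisors}

\begin{proof}[Proof of Theorem~\ref{thm:Pic}]
If a line bundle on $\Hn$ is trivial on $\Ho$, then a trivialising section defines a Cartier divisor on $\Hn$ with support disjoint from $\Ho$. This divisor is zero by Proposition~\ref{prop:cartier}. Hence $\Pic(\Hn)\longrightarrow\Pic(\Ho)$ is injective, and the theorem follows from Proposition~\ref{prop:PicOpen}.
\end{proof}

The same argument describes the divisor class group.

\begin{cor}\label{cor:chow}
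For $d>g+r-2$, the classes of the prime divisors of $\HH$ contained in $\HH\setminus\Ho$ form a basis of the quotient of $A^1_\QQ(\HH)$ by the tautological classes.
\end{cor}

\begin{proof}
They span the quotient by excision and Proposition~\ref{prop:PicOpen}. Suppose a combination $\sum c_iE_i$ of them is tautological. After multiplying by a positive integer, it is the Weil divisor of a rational section of a line bundle on $\HH$. This section has no zeros or poles on the smooth variety $\Ho$. By Proposition~\ref{prop:cartier} its divisor on $\Hn$ is zero, and pushing forward to $\HH$ shows that every $c_i$ is zero.
\end{proof}

\section{On the class group of the Hilbert scheme}\label{sec:Weil}

In this section $r\geq10$ and
$$d=3r,\qquad g=2r,\qquad e=r-2.$$
A \emph{net} is a three-dimensional space of sections of a line bundle, with base points allowed.

We use two classical bounds. Genus $g$ covers of degree $n$ of a fixed curve of genus $h$ depend on at most $2g-2-n(2h-2)$ parameters, the number of branch points. Integral plane curves of degree $c$ and geometric genus $h$ depend on at most $3c+h-1$ parameters~\cite{AC2}. By the second bound, genus $g$ curves with a net of degree $c$ that is birational onto its image have at most
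\begin{equation}\label{eq:nets}
3c+g-9
\end{equation}
moduli, since each base point lowers the first term by three and adds only one parameter.

\begin{prop}\label{prop:small}
The loci in $\II$ of curves of speciality two and three have dimension less than $\chi$.
\end{prop}

\begin{proof}
Pairs $(X,M)$ with $h^0(M)=2$ have at most $2g+2e-5=6r-9$ moduli. By \eqref{eq:dim} they give a locus of dimension at most $\chi-4$.

Suppose $h^0(M)=3$. We claim there are at most $2g+e-5=5r-7$ moduli, which by \eqref{eq:dim} gives dimension at most $\chi-1$. If $|M|$ is birational, then \eqref{eq:nets} gives the bound $5r-15$. Otherwise $|M|$ maps $X$ with degree $n\geq2$ onto a plane curve of degree $c\geq2$ and geometric genus $h$. As the net is complete, Riemann--Roch on the normalisation of the image gives $c\leq h+2$. Counting the plane curve, the cover and the base points modulo $\mathrm{PGL}_3$, the number of moduli is at most
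$$(3c+h-1)+\big(2g-2-n(2h-2)\big)+(e-nc)-8.$$
Since $c+2h-2\geq0$, this is at most its value at $n=2$, which is $2g+e-7+c-3h\leq2g+e-5$.
\end{proof}

We now construct the divisors. Fix an integer $n$ with $4\leq n\leq e/2$. Let $x:X\longrightarrow\PP^1$ be a general simply branched cover of degree $n$ and genus $g$, and let $P$ be the fibre over $\infty$. Let $D$ be a general effective divisor on $X$ of degree $e-2n$, and set
$$M=\OO_X(2P+D),\qquad L=\omega_X\otimes M^{-1}.$$
The Hurwitz space is irreducible, so the pairs $(x,D)$ form an irreducible family with
$$(2g+2n-5)+(e-2n)=5r-7$$
moduli. Note that this number does not depend on $n$.

\begin{lem}\label{lem:va}
We have $h^0(M)=3$, and $L$ is very ample.
\end{lem}

\begin{proof}
The functions $1,x,x^2$ are sections of $M$. By Riemann--Roch it suffices to show that they span $H^0(M(p+q))$ for all $p,q\in X$. Suppose $f$ is a section outside their span.

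If $f\in\CC(x)$, then $D+p+q$ contains a whole fibre of $x$. This is impossible, because $D$ has degree at most one in each fibre and $n\geq4$. So $f\notin\CC(x)$. The monodromy group of $x$ is the full symmetric group, so $\CC(x,f)=\CC(X)$ and $|M(p+q)|$ is birational.

A general net in a birational series is birational. Hence curves with a net contained in a birational complete series of degree $e+2$ also satisfy the bound \eqref{eq:nets}, and have at most $3(e+2)+g-9=5r-9$ moduli. The net spanned by $1,x,x^2$ in $H^0(M(p+q))$ determines the cover, and its base divisor $D+p+q$ determines $D$ up to finitely many choices. So the pairs $(x,D)$ for which such an $f$ exists have at most $5r-9$ moduli and are not general.
\end{proof}

Thus $h^0(L)=r+4$, and a general subspace $V\subset H^0(L)$ of codimension three embeds $X$ in $\PP^r$. Let $E_n\subset\II$ be the closure of the locus of curves obtained in this way.

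\begin{prop}\label{prop:divisors}
For $4\leq n\leq e/2$, the $E_n$ are distinct prime divisors of $\HH$ contained in $\HH\setminus\Ho$. No other component of $\II$ passes through a general point of $E_n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:va}, the moving part of $|M|$ recovers the cover and the fixed part recovers $D$. Hence the $E_n$ are distinct and the pairs $(X,M)$ have $5r-7$ moduli. By \eqref{eq:dim}, each $E_n$ is irreducible of dimension $\chi-1$. Its curves have speciality at least three, so it is disjoint from $\Ho$.

A component of $\II$ through a general point of $E_n$ has dimension at least $\chi$, and its general curve has speciality at most three. By Proposition~\ref{prop:small} this speciality is at most one, so the component is $\HH$.
\end{proof}

\begin{prop}\label{prop:smooth}
The variety $\HH$ is smooth at a general point of $E_n$ if and only if $e-2n\leq1$.
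\end{prop}

\begin{proof}
By Proposition~\ref{prop:divisors}, near such a point $\II$ is irreducible of dimension $\chi$ and hence is a local complete intersection. It is generically reduced, so it is reduced and coincides with $\HH$ there. Thus $\HH$ is smooth at the point if and only if $H^1(N_X)=0$.

The bundle $N_X^\vee\otimes L$ is the kernel of the map from $V\otimes\OO_X$ to the bundle of first-order jets of $L$. Twisting by $M$ and applying Serre duality, we identify $H^1(N_X)^\vee$ with the space of triples $(s_0,s_1,s_2)\in V^3$ that satisfy, in any local trivialisation of $L$,
$$s_0+xs_1+x^2s_2=0,\qquad ds_0+x\,ds_1+x^2ds_2=0.$$
Differentiating the first equation shows that the solutions are the triples $(x^2s,-2xs,s)$. Hence $H^1(N_X)\neq0$ if and only if $V$ contains $s$, $xs$ and $x^2s$ for some non-zero $s\in H^0(L(-2P))$. As $V$ has codimension three, these are nine linear conditions on $s$. By Riemann--Roch,
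$$h^0(L(-2P))=h^0(\OO_X(4P+D))+\deg D+3\geq\deg D+8.$$
If $\deg D\geq2$, there is therefore a non-zero solution.

Suppose $\deg D\leq1$. Ballico~\cite{Ballico} showed that on a general $n$-gonal curve of genus $g$ we have $h^0(\OO_X(jP))=j+1$ for $0\leq j\leq g/(n-1)$. This applies with $j=4$, as $4(n-1)\leq2e<g$. The divisor $4P$ is special, so adding a general point gives no new sections. Hence $h^0(L(-2P))=\deg D+8\leq9$, and $[s]$ varies in a projective space of dimension at most eight. For fixed $s$, the subspaces $V$ that contain $s$, $xs$ and $x^2s$ have codimension nine in the Grassmannian. So $H^1(N_X)=0$ for general $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Weil}]
There are $\lfloor r/2\rfloor-4$ divisors $E_n$. By Proposition~\ref{prop:divisors} and Corollary~\ref{cor:chow} they are linearly independent modulo tautological classes, which is the first statement.

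The rational Picard group of the smooth locus is the quotient of $A^1_\QQ(\HH)$ by the classes of the prime divisors in the singular locus. These divisors all lie in $\HH\setminus\Ho$, and by Proposition~\ref{prop:smooth} they do not include $E_{\lfloor e/2\rfloor}$. By Corollary~\ref{cor:chow}, the class of $E_{\lfloor e/2\rfloor}$ is therefore not tautological on the smooth locus.

Finally, if $r\geq12$ then $e-8\geq2$. So $\HH$ is singular along the divisor $E_4$ and is not normal.
\end{proof}

\end{document}
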